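\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\bone}{\beta_{\mathrm{one}}}
\newcommand{\bmul}{\beta_{\mathrm{multi}}}

\title{Key Points in the Plane:\\ Tiling Norms and the Multi-Round Manhattan Voronoi Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Voronoi game, White and Black each place $n$ points on a board and collect the area for which they hold the nearest point. The outcome of the original \emph{multi-round} game, in which the players alternate, has been known only in dimension one. We determine its value for Manhattan distances on every rectangle, up to a vanishing error: on a $1\times\rho$ board, Black's optimal share lies between $1/2$ and $1/2+\sqrt{8\rho/n}$. For $\rho\ge n\ge2$ we show that Black wins, so the winner of the one-round game is reversed. The lower bound $1/2$ holds for every norm and every convex board.

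We also determine which metrics reward the follower in the \emph{one-round} game. For every norm in every dimension, Black's optimal share tends to $1/2$ if and only if the unit ball tiles space by translations. Otherwise he keeps a constant margin, as was known for Euclidean distances. For Manhattan distances his margin is constant in dimension three and higher, while on a rectangle it is $\Theta(\sqrt{\rho/n})$ for large $n$.
\end{abstract}

\section{Introduction}

When two competitors open facilities in the same market, the one who moves later knows more. How much this knowledge is worth is a basic question of location theory. The \emph{Voronoi game} of Ahn et al.~\cite{ahn} poses it in geometric form. Two players, \emph{White} and \emph{Black}, each place $n$ points on a board, and every point of the board goes to the player who is nearest. In the \emph{multi-round game} the players alternate, one point at a time, with White starting. In the \emph{one-round game} White places all her points first.

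On a segment the answer is complete. There are $n$ \emph{key points}, evenly spaced, against which no further point gains more than a $1/(2n)$ share. They let each player secure almost half of the board, and they are the basis of Black's win in the multi-round game~\cite{ahn}. Ahn et al.\ asked whether this idea extends to the plane. Cheong et al.~\cite{chlm} showed that for Euclidean distances Black wins the one-round game by a constant margin, which leaves no room for key points. Byrne et al.~\cite{bfkk} showed that Black also wins it for Manhattan distances on a $1\times\rho$ rectangle whenever $\rho<n$. The multi-round game in two dimensions is listed as open in~\cite{chlm,fm,bfkk}.

In this paper we show that the Manhattan plane has key points after all. They form a diamond lattice, and only the boundary of the board keeps them from being perfect. We obtain three main results.

\begin{itemize}
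\item \textbf{The multi-round game.} For Manhattan distances on a $1\times\rho$ rectangle, Black's optimal share lies between $1/2$ and $1/2+\sqrt{8\rho/n}$. If $\rho\ge n\ge2$, then Black has a winning strategy (Theorem~\ref{thm:multi}). Moreover, White can never force a positive margin, whatever the norm, the dimension and the convex board (Theorem~\ref{thm:steal}).

\item \textbf{A dichotomy for all norms.} On every convex board in $\RR^d$, Black's optimal share in the one-round game tends to $1/2$ if and only if the unit ball tiles $\RR^d$ by translations. In that case the same holds for the multi-round game. For all other norms, Black wins the one-round game by a constant margin (Theorem~\ref{thm:dichotomy}).

\item \textbf{The Manhattan margin.} Once $n/\rho$ exceeds an absolute constant, Black's optimal share in the one-round game on a $1\times\rho$ rectangle is $1/2+\Theta(\sqrt{\rho/n})$ (Theorem~\ref{thm:margin}). Thus the win established in~\cite{bfkk} has a vanishing margin, whose order is determined by the boundary.
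\end{itemize}

We do not determine the exact winner of the multi-round game for $\rho<n$, nor its limiting value for norms whose ball does not tile.

\section{Related Work}

\subsection{Competitive Facility Location}

Spatial competition goes back to Hotelling~\cite{hot}. The one-round game is the case $r=p$, with uniform demand, of the $(r|p)$-centroid problem of Drezner~\cite{drezner} and Hakimi~\cite{hakimi}. In that problem a leader places $p$ facilities in anticipation of $r$ facilities of a follower. For continuous demand and Manhattan distances, Averbakh et al.~\cite{averbakh} compute the best position of one additional facility. Byrne~\cite{byrne} studies the follower's best replies when the leader plays a row or an axis-parallel grid. Diamond-shaped market areas are familiar from the economics of the Manhattan metric~\cite{el}; we are not aware of an earlier use of them to bound the value of a Voronoi game. For finite sets of customers, see~\cite{bkm,bw}.

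\subsection{The Voronoi Game}

Ahn et al.~\cite{ahn} proved that Black wins the multi-round game on a circle or a segment for $n\ge2$, and that White can make his margin arbitrarily small. On graphs, the game is PSPACE-complete~\cite{tdu}, and the outcome can be very unequal~\cite{gerbner}.

In the one-round game with Euclidean distances, Black obtains a share of $1/2+\alpha$, for a constant $\alpha>0$, on a square or a higher-dimensional cube when $n$ is large~\cite{chlm}. Fekete and Meijer~\cite{fm} determined the winner on all rectangles. They asked for the margin as a function of the aspect ratio, and suggested key points as a route to the multi-round game. For Manhattan distances, Byrne et al.~\cite{bfkk} proved that White wins exactly when $\rho\ge n$, and that Black wins otherwise.

We build on ideas from all of these papers. Taking key points first and counting monochromatic intervals are due to~\cite{ahn}. Averaging over the position of a black point is due to~\cite{chlm}. Combining good points with halves of white cells appears in~\cite{chlm,fm,bfkk}. The diagonal shift in Lemma~\ref{lem:defect} and the computation in Lemma~\ref{lem:row} follow~\cite{bfkk}.

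\section{Preliminaries}\label{sec:prelim}

Let $\|\cdot\|$ be a norm on $\RR^d$ with closed unit ball $K$. We write $|S|$ for the volume of a region $S$, and also for the size of a finite set. For a finite or discrete set $P$, let $D_P(x):=\min_{q\in P}\|x-q\|$.

A \emph{board} $R$ is a nonempty bounded open convex set. For Manhattan distances in the plane we also admit the closed $1\times\rho$ rectangle with $\rho\ge1$, as in~\cite{bfkk}; we call it the \emph{Manhattan rectangle}. The players place points in $R$, and no position may be used twice. If White ends with the set $W$ and Black with $B$, then Black's \emph{score} is
\[
|\{x\in R: D_B(x)<D_W(x)\}|+\tfrac12\,|\{x\in R: D_B(x)=D_W(x)\}|,
\]
and White's score is $|R|$ minus this number. A player's \emph{share} is the score divided by $|R|$, and a player \emph{wins} with a share above $1/2$. Splitting the neutral zones evenly gives the same winner as leaving them unassigned, which is the rule of~\cite{bfkk}.

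The \emph{values} of the two games are
\[
\bone(R,n):=\inf_W\sup_B\ (\text{Black's share}),\qquad
\bmul(R,n):=\inf_{w_1}\sup_{b_1}\cdots\inf_{w_n}\sup_{b_n}\ (\text{Black's share}).
\]
By backward induction, each player can enforce the value up to any $\eps>0$. Neither value changes when the board or the norm is rescaled.

We need a notion of half space for arbitrary norms. The gradient $\nabla\|v\|$ exists for almost all $v$, and it is nonzero because $\nabla\|v\|\cdot v=\|v\|$. Call a vector $u$ \emph{regular} if $\nabla\|v\|\cdot u\ne0$ for almost all $v$. By Fubini's theorem, almost every $u$ is regular. For regular $u$ and $q\in R$, the two sets
\[
\Gamma^\pm(q,u):=\{x:\ \pm\nabla\|x-q\|\cdot u>0\}
\]
partition $\RR^d$ up to a null set, and the reflection in $q$ exchanges them. In the Manhattan plane, $u$ is regular if and only if $|u_1|\neq|u_2|$, and $\Gamma^\pm(q,u)$ are, up to null sets, the two sides of an axis-parallel line through $q$.

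\begin{lemma}\label{lem:half}
Let $u$ be regular and $q\in R$.
\begin{enumerate}
\item[(i)] Almost every point that is strictly closer to $q+u$ than to $q$ lies in $\Gamma^+(q,u)$.
\item[(ii)] For either sign and every $\eps>0$, there are infinitely many $q'\in R$ such that all of $R\cap\Gamma^\pm(q,u)$, except for a set of volume less than $\eps$, is strictly closer to $q'$ than to $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $s\mapsto\|x-q-su\|$ is convex, with derivative $-\nabla\|x-q\|\cdot u$ at $0$. This gives (i). It also shows that each $x\in\Gamma^\pm(q,u)$ is strictly closer to $q\pm su$ than to $q$ for all small $s>0$. For interior points $q$, statement (ii) follows by dominated convergence. If $q$ is on the boundary of the Manhattan rectangle, we shift it perpendicularly to the line separating $\Gamma^+$ from $\Gamma^-$. If the shift leaves $R$, then the half plane in question misses $R$, and any $q'$ will do.
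\end{proof}

In the situation of (ii) we say that $q'$ \emph{captures} $\Gamma^\pm(q,u)$. Given $W$, we partition $R$ into \emph{cells} $V(w)$ by assigning each point to a nearest $w\in W$, with ties broken by a fixed order. The \emph{half cells} of $w$ in direction $u$ are $H^\pm(w,u):=V(w)\cap\Gamma^\pm(w,u)$. In the one-round game, Black can capture any half cell with one point, up to an arbitrarily small loss. Capturing the $n$ largest of $2n$ half cells shows that $\bone(R,n)\ge1/2$.

\section{Key Points}\label{sec:keys}

In this section we isolate what makes key points work (Section~\ref{sec:systems}) and construct them from tilings (Section~\ref{sec:tilings}).

\subsection{Key Systems}\label{sec:systems}

Fix a set $P$ of points, called \emph{keys}. For a point $z$, let $\omega_z(x)$ be $1$, $\frac12$ or $0$ according as $\|x-z\|$ is less than, equal to, or greater than $D_P(x)$. A player has \emph{secured} a region $T$ if, for almost all $x\in T$, this player's nearest point is at distance at most $D_P(x)$ and is strictly closer to $x$ than every key held by the opponent.

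\begin{lemma}\label{lem:secure}
If a player has secured $T\subseteq R$ and $Z$ is the set of the opponent's points that are not keys, then the player scores at least $|T|-\int_T\max_{z\in Z}\omega_z$, where an empty maximum is $0$.
\end{lemma}

\begin{proof}
A point $x\in T$ can be lost only to some $z\in Z$ with $\|x-z\|<D_P(x)$. It can be tied only by some $z\in Z$ with $\|x-z\|\le D_P(x)$.
\end{proof}

A \emph{key system of price $p$} consists of a finite set $P\subset R$ and regions $T_k\subseteq R$, for $k\in P$, with the following properties.
\begin{description}
\item[(K1)] Each $T_k$ has volume $2p$ and is symmetric about $k$, and $k$ is the unique nearest key for every point of $T_k$.
\item[(K2)] For every $z\in R\setminus P$, the integral of $\omega_z$ over $\bigcup_kT_k$ is at most $p$.
\end{description}

\begin{lemma}\label{lem:keystrategy}
Suppose that $R$ has a key system of price $p=|R|/(2n)$ with $N$ keys. Then
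\[
\bone(R,n)\le\tfrac12+\bigl(1-\tfrac Nn\bigr)\qquad\text{and}\qquad
\bigl|\bmul(R,n)-\tfrac12\bigr|\le1-\tfrac Nn .
\]
\end{lemma}

\begin{proof}
The regions $T_k$ are disjoint, so $N\le n$. The following strategy is available to White in both games, and to Black in the multi-round game. Take a free key as long as there is one. Then, for each key $k$ held by the opponent, use one point to capture $\Gamma^+(k,u)$, where $u$ is any regular vector. This takes $N$ moves; place the remaining points anywhere.

By symmetry, $T_k\cap\Gamma^+(k,u)$ has volume $p$. If the opponent holds $j$ keys, the strategy therefore secures a subset of $\bigcup_kT_k$ of volume at least $(2N-j)p-\eps$, where $\eps>0$ is arbitrary. The opponent has $n-j$ other points. By Lemma~\ref{lem:secure} and (K2), the strategy scores at least
\[
(2N-j)p-\eps-(n-j)p=\Bigl(\tfrac12-\bigl(1-\tfrac Nn\bigr)\Bigr)|R|-\eps.\qedhere
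\]
\end{proof}

\subsection{Keys from Tilings}\label{sec:tilings}

We say that $K$ \emph{tiles} if some translates of $K$ cover $\RR^d$ and have disjoint interiors. We use the theorem of Venkov~\cite{venkov} and McMullen~\cite{mcmullen}: \emph{a convex body that tiles is a polytope with centrally symmetric facets, and it admits a tiling whose translation vectors form a lattice.} In the plane, these bodies are the parallelograms and the centrally symmetric hexagons. The Manhattan ball of radius $r$ tiles with the \emph{diamond lattice} $\{(ir,jr): i,j\in\mathbb Z,\ i+j\text{ even}\}$.

Against a tiling lattice, every position is worth exactly the same.

\begin{lemma}\label{lem:constant}
Let $\Lambda$ be a lattice such that the balls $\lambda+rK$, $\lambda\in\Lambda$, tile $\RR^d$, and define $\omega_z$ with respect to the keys $\Lambda$. Then $\int_{\RR^d}\omega_z=\frac12|rK|$ for every $z\in\RR^d$.
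\end{lemma}

\begin{proof}
Let $h(x)$ be $1$, $\frac12$ or $0$ according as $D_{z+\Lambda}(x)$ is less than, equal to, or greater than $D_\Lambda(x)$. For almost every $x$ we have $D_\Lambda(x)<r$, and exactly one point of $z+\Lambda$ lies within distance $r$ of $x$. Only this point can have positive weight at $x$. Hence
\[
h(x)=\sum_{\lambda\in\Lambda}\omega_{z+\lambda}(x)=\sum_{\lambda\in\Lambda}\omega_z(x-\lambda),
\qquad\text{so}\qquad \int_{\RR^d}\omega_z=\int_{\RR^d/\Lambda}h .
\]
The isometry $x\mapsto z-x$ exchanges $\Lambda$ and $z+\Lambda$, so $h(z-x)=1-h(x)$. Thus the last integral is half the volume of the torus $\RR^d/\Lambda$, and this volume is $|rK|$.
\end{proof}

\begin{theorem}\label{thm:tiling}
If $K$ tiles, then $\bone(R,n)$ and $\bmul(R,n)$ are both $1/2+O(n^{-1/d})$ on every board $R$. On the Manhattan rectangle, both are at most $1/2+\sqrt{8\rho/n}$.
\end{theorem}

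\begin{proof}
Choose $r$ with $|rK|=|R|/n$, and take any translate of a lattice tiling by copies of $rK$. Let $P$ consist of the centres of the $N$ tiles whose interiors lie in $R$, and let the regions $T_k$ be these interiors. On these regions, $D_P$ equals the distance to the whole lattice. By Lemma~\ref{lem:constant}, we have a key system of price $|R|/(2n)$.

The number $1-N/n$ is the fraction of $R$ outside these tiles. All such points lie within distance $2r=O(n^{-1/d})$ of the boundary, so Lemma~\ref{lem:keystrategy} gives the first statement.

On the Manhattan rectangle we have $2r^2=\rho/n$. We may assume $2r<1$, because otherwise the bound is trivial. A tile fits into $R$ if its centre lies in a rectangle of size $(1-2r)\times(\rho-2r)$. Averaging over all translates of the lattice, we find one with $2r^2N\ge(1-2r)(\rho-2r)$. Then $1-N/n\le4r=\sqrt{8\rho/n}$.
\end{proof}

For the maximum norm on a cube with $n=k^d$ we can take $N=n$, so both values equal $1/2$ exactly.

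The same keys solve the leader--follower problem with unequal numbers of points asymptotically. Suppose that $K$ tiles, and that Black answers $n$ white points with $m\le2n$ points. White's keys leave him a share of at most $m/(2n)+1-N/n$, and the $m$ largest half cells give him a share arbitrarily close to $m/(2n)$ or more. So his optimal share is $m/(2n)+O(n^{-1/d})$.

\section{The Multi-Round Game}\label{sec:multi}

We first show that White can never force a margin (Section~\ref{sec:steal}). We then find the exact winner on long rectangles (Section~\ref{sec:long}).

\subsection{Moving First Is Worth Nothing}\label{sec:steal}

The final scores do not depend on the order in which the points were placed. This invites the classical strategy-stealing argument, here used by the second player, who pretends to have moved first. The obstacle is that White may occupy the very point that he wants. A small displacement is not harmless in general, because the score is discontinuous. We therefore compare the real game with the imagined one point by point.

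\begin{theorem}\label{thm:steal}
For every norm, every board $R$ and every $n$, we have $\bmul(R,n)\ge1/2$.
\end{theorem}

\begin{proof}
Suppose not. Then some strategy $\sigma$ guarantees the first player a share of at least $1/2+\eps$, where $\eps>0$. Besides the real game $w_1,b_1,\dots,w_n,b_n$, Black maintains an imagined game $b_1^*,w_1^*,\dots,b_n^*,w_n^*$, in which he moves first and follows $\sigma$. In round $i$ he computes $b_i^*$ from the imagined history, observes $w_i$, and proceeds as follows.
\begin{itemize}
\item If $w_i=b_i^*=:q$, we call $q$ a \emph{collision}. By Lemma~\ref{lem:half}(ii) there are distinct points $q^+,q^-$, unused in both games, with the following property: outside an \emph{exceptional set} of volume at most $\eps|R|/(2n)$, every point of $R$ is strictly closer to $q^+$ or to $q^-$ than to $q$. Black plays $b_i:=q^+$ and imagines $w_i^*:=q^-$.
\item Otherwise he plays $b_i:=b_i^*$ if this is legal in the real game, and he imagines $w_i^*:=w_i$ if this is legal in the imagined game. An illegal move is replaced by any legal one.
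\end{itemize}
Let $B,W$ be the real sets, $B^*,W^*$ the imagined sets, and $Q\subseteq W\cap B^*$ the set of collisions. We claim that after every round
\begin{equation}\label{eq:invariant}
B^*\subseteq B\cup Q\qquad\text{and}\qquad W\subseteq W^*\cup Q .
\end{equation}
A collision preserves this. Consider a round without one. By~\eqref{eq:invariant}, all earlier real white points are occupied in the imagined game, so $b_i^*$ is not among them. Thus, if $b_i^*$ is illegal in the real game, it already belongs to $B$. Likewise, all earlier imagined black points are occupied in the real game. Thus, if $w_i$ is illegal in the imagined game, it already belongs to $W^*$. This proves~\eqref{eq:invariant}.

At the end, fix a point $x$ outside all exceptional sets with $D_{B^*}(x)\le D_{W^*}(x)$. We omit the argument $x$. Let $b$ be a nearest point of $B^*$. If $b\in Q$, then $b^-\in W^*$ cannot be strictly closer than $b$, so $b^+\in B$ is. Otherwise $b\in B$. In both cases $D_B\le D_{B^*}$.

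Now let $w$ be a nearest point of $W$. If $w\in W^*$, then $D_W\ge D_{W^*}\ge D_{B^*}\ge D_B$, and this is strict if $D_{B^*}<D_{W^*}$. Otherwise $w\in Q$. If $w^+$ is strictly closer than $w$, then $D_B<D_W$. If $w^-$ is strictly closer than $w$, then $D_W>D_{W^*}\ge D_B$.

So outside the exceptional sets, Black really wins every point that he wins in the imagined game, and he at least ties every point that he ties there. His real share is therefore at least $1/2+\eps/2$. This contradicts $\bmul(R,n)<1/2$.
\end{proof}

\subsection{Long Rectangles}\label{sec:long}

Let $R$ be the Manhattan rectangle with $\rho\ge n$. Cut it into $n$ congruent rectangles of height $1$, and use their centres as keys. Put $p:=\rho/(2n)$. A \emph{gap} is the open segment between two consecutive keys. If $z$ lies in a gap, then $\omega_z$ is almost everywhere the indicator of a vertical \emph{slab} of area $p$. This slab lies in the two half rectangles that face the gap, and it contains a neighbourhood of their common side.

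The next computation is essentially in~\cite{bfkk}. We include it because we need the equality case.

\begin{lemma}\label{lem:row}
If $z\in R$ is not a key, then $\int_R\omega_z\le p$, with equality only if $z$ lies in a gap.
\end{lemma}

\begin{proof}
Let $h:=1/2$, and let $2a$ be the distance between consecutive keys. Then $a\ge h$ and $p=2ah$. Extend the keys periodically along an infinite strip, so that they form the set $2a\mathbb Z\times\{0\}$. By symmetry, let $z=(x,y)$ with $0\le x\le a$ and $0\le y\le h$. If $y=0$, then $\omega_z$ describes a slab of area $p$, which is contained in $R$ only if $z$ lies in a gap.

Let $y>0$. The integral of $\omega_z$ along the horizontal line at height $Y$ depends only on $\delta:=|Y|-|Y-y|$; call it $\ell(\delta)$. Comparing $|X-x|-\operatorname{dist}(X,2a\mathbb Z)$ with $\delta$ gives
\[
\ell(\delta)=
\begin{cases}
0,&\delta<-x,\\
a+\delta,&|\delta|<x,\\
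2a+\delta,&x<\delta<2a-x.
\end{cases}
\]
Ties give $\ell(-x)=(a-x)/2$ for $x>0$, and $\ell(x)=3a/2+x$ for $0<x<a$. We have $\delta=-y$ for $Y\le0$, $\delta=2Y-y$ for $0\le Y\le y$, and $\delta=y$ for $Y\ge y$. So the integral over the strip is
\[
h\,\ell(-y)+(h-y)\,\ell(y)+\frac12\int_{-y}^y\ell(\delta)\,d\delta=
\begin{cases}
p-y^2,&y<x,\\
p-\frac12y(a-h)-y^2,&y=x,\\
p-y(a-h)-\frac14(3y^2+x^2),&y>x.
\end{cases}
\]
(If $y=x=a$, then $h-y=0$ and $\ell(y)$ is not needed.) Each value is less than $p$.
\end{proof}

We can now state the result on the multi-round game.

\begin{theorem}\label{thm:multi}
On the Manhattan rectangle,
\[
\tfrac12\le\bmul(R,n)\le\tfrac12+\sqrt{8\rho/n}.
\]
If $\rho\ge n\ge2$, then Black has a winning strategy, and White can make his margin arbitrarily small.
\end{theorem}

\begin{proof}
The bounds are Theorems~\ref{thm:steal} and~\ref{thm:tiling}. Let $\rho\ge n\ge2$. By Lemma~\ref{lem:row}, the $n$ keys and their open rectangles form a key system of price $p$. So Lemma~\ref{lem:keystrategy} gives $\bmul(R,n)=1/2$. It remains to show that Black can score more than $np$.

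Black opens with the leftmost or the rightmost key; one of them is free. Afterwards he takes a key as long as one is free. Suppose first that he obtains all $n$ keys, and so secures $R$. As there are only $n-1$ gaps, either some white point lies in no gap, or two white points have overlapping slabs. By Lemmas~\ref{lem:secure} and~\ref{lem:row}, Black scores more than $2np-np$.

Now suppose that the keys run out when White holds $m\ge1$ of them. Black then has $m$ moves left. Just before the $j$th of these, White has placed $n-m+j$ points, so the set $Z_j$ of her points that are not keys has size $n-2m+j$.

Call a gap \emph{black} or \emph{white} if both of its keys have that colour, and let $g_B$ and $g_W$ count these gaps. Let $r_B$ and $r_W$ count the maximal runs of black and white keys. Then $g_B=n-m-r_B$ and $g_W=m-r_W$. Since Black holds an outermost key, we have $r_B\ge\max\{r_W,1\}$. Hence
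\begin{equation}\label{eq:gaps}
g_W\ge g_B-(n-2m)\qquad\text{and}\qquad g_B<n-m .
\end{equation}
Call $Z_j$ \emph{tidy} if its points lie in distinct black gaps. If $Z_j$ is tidy, then $n-2m+j\le g_B$, so $j\le g_W$ by~\eqref{eq:gaps}. In that case Black plays the midpoint of a white gap that he has not yet used; this point is free. By~\eqref{eq:gaps}, $Z_m$ is not tidy. So let $j$ be the first index for which $Z_j$ is not tidy.

At this time Black has $s:=m-j+1\ge1$ moves left. Of the $2m$ left and right halves of the rectangles of white keys, $2(j-1)$ face a used gap. The other $2s$ are \emph{available}. Black will choose $s$ of them. Let $T$ be the union of the chosen halves, the rectangles of his keys, and the slabs of his $j-1$ midpoints. Then $|T|=(2n-m)p$.

\begin{claim}\label{clm:slack}
Black can choose the halves so that $\int_T\max_{z\in Z_j}\omega_z<|Z_j|\,p$.
\end{claim}

If a point of $Z_j$ lies in no gap, or two lie in the same gap, then any choice works. Otherwise some $z\in Z_j$ lies in a gap with a white key at one end. It suffices to keep a part of its slab outside $T$. If Black has used this gap, then the slab of $z$ differs from the slab of the midpoint, and $T$ contains no other part of the two halves that face the gap. If he has not used it, then the slab of $z$ meets an available half in positive area. As $2s-1\ge s$, Black can avoid choosing that half. This proves the claim.

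With his remaining moves, Black captures the chosen halves, with a total loss smaller than the slack in Claim~\ref{clm:slack}. He thereby secures $T$ up to this loss. White ends with $n-m$ points that are not keys, and each one placed after $Z_j$ costs Black at most $p$. By Lemma~\ref{lem:secure}, he scores more than $(2n-m)p-(n-m)p=np$.
\end{proof}

Together with~\cite{bfkk}, this shows that for $n\ge2$, White loses the multi-round game on every Manhattan rectangle on which she wins the one-round game.

\section{Black's Margin in the One-Round Game}\label{sec:one}

We now show that tilings are the only way to hold Black to an asymptotically equal share, and that Theorem~\ref{thm:tiling} has the right order on the Manhattan rectangle. Throughout this section, the board is scaled to volume $2n$, so the average half cell has volume $1$. We fix a white set $W$, write $D:=D_W$, and define Black's \emph{excess}
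\[
E:=\sup_B\,(\text{Black's score})-n\ \ge0 .
\]

\subsection{Adding Up Local Gains}

\begin{lemma}\label{lem:add}
Let $Y\subset R\setminus W$ be finite. For $y\in Y$, let $S_y\subseteq R$ be a nonempty region whose points are strictly closer to $y$ than to $W$.
\begin{enumerate}
\item[(i)] For any regular vectors $u_w$, we have $\sum_{w\in W}\sum_{\pm}\bigl|\,|H^\pm(w,u_w)|-1\,\bigr|\le4E$.
\item[(ii)] If $y-w$ is regular for all $y\in Y$ and $w\in W$, and no cell meets two of the regions $S_y$, then $\sum_y(|S_y|-1)\le5E$.
\item[(iii)] If the regions $S_y$ are disjoint and each has volume at least $4$, then $|Y|\le E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $h_1,\dots,h_{2n}$ be the volumes of the half cells, and let $\mu$ be a median of them. Their mean is $1$, so $2n|\mu-1|\le\sum|h_i-\mu|$, and therefore $\sum|h_i-1|\le2\sum|h_i-\mu|$. The $n$ largest volumes sum to $n+\frac12\sum|h_i-\mu|$, and Black can capture these half cells.

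(ii) The hypothesis implies that the regions are disjoint and that $|Y|\le n$. If $V(w)$ meets $S_y$, put $u_w:=y-w$; otherwise let $u_w$ be any regular vector. By Lemma~\ref{lem:half}(i), the half cells $H^-(w,u_w)$ meet the regions $S_y$ only in null sets. Black plays $Y$ and captures any $n-|Y|$ of these half cells. By (i), their total volume is at least $n-|Y|-4E$. Hence $n+E\ge\sum_y|S_y|+n-|Y|-4E$.

(iii) Let $S:=\bigcup_yS_y$, and note that $|Y|\le n/2$. Black plays $Y$ and captures the $n-|Y|$ half cells that have the largest volume outside $S$. Up to an arbitrarily small loss, he scores at least
\[
|S|+\frac{n-|Y|}{2n}\,(2n-|S|)\ \ge\ n-|Y|+\frac{|S|}2\ \ge\ n+|Y| .\qedhere
\]
\end{proof}

\subsection{Norms That Do Not Tile}

In this subsection we scale the norm so that $|K|=2$. The board is a fixed convex set, scaled to volume $2n$.

\begin{lemma}\label{lem:cover}
If $K$ does not tile, then there is $\gamma\in(0,1)$ such that, for all large $n$, any $n$ translates of $K$ leave a volume of at least $2\gamma n$ of the board uncovered.
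\end{lemma}

\begin{proof}
Otherwise there are families of $n$ translates, for a sequence $n\to\infty$, that leave a volume $o(n)$ uncovered. Let $m_n(x)$ count the translates that contain $x$. Since $\int_Rm_n\le2n=|R|$, the integral $\int_R|m_n-1|$ is at most twice the uncovered volume.

For fixed $L$, the board contains $\Omega(n)$ disjoint cubes of side $L$, so on one of them $\int|m_n-1|=o(1)$. We let $L$ grow slowly and move the centre of this cube to the origin. Then $m_n\to1$ in $L^1$ on every bounded set. In particular, the number of translates that meet a given bounded set stays bounded. Along a subsequence, the families therefore converge to a locally finite family of translates of $K$ that covers almost every point exactly once. This is a tiling, a contradiction.
\end{proof}

\begin{theorem}\label{thm:dichotomy}
Let $R$ be a board in a normed space $\RR^d$ with unit ball $K$.
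\begin{enumerate}
\item[(i)] If $K$ tiles, then $\bone(R,n)\to1/2$ and $\bmul(R,n)\to1/2$.
\item[(ii)] If $K$ does not tile, then there is $\alpha>0$ with $\bone(R,n)\ge1/2+\alpha$ for all large $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is Theorem~\ref{thm:tiling}. For (ii), take $\gamma$ from Lemma~\ref{lem:cover} and put $M:=|4K|$. We show that $E=\Omega(n)$, uniformly in $W$. We may assume that $E\le\gamma^2n/(8M)$.

Let $R':=\{x: x+4K\subseteq R\}$, so that $|R\setminus R'|=o(n)$, and let $F:=\{x\in R':D(x)>4\}$. Choose a maximal subset of $F$ whose points have pairwise distances greater than $4$. The balls of radius $2$ around these points satisfy the hypothesis of Lemma~\ref{lem:add}(iii), and the balls of radius $4$ cover $F$. Hence $|F|\le ME$.

For $y\in R$, define
\[
S_y:=\{x\in R:\ \|x-y\|<D(x)\le4\},\qquad\text{so that }|S_y|\le M .
\]
For $x\in R'\setminus F$, the points $y$ with $x\in S_y$ form a ball of volume $v(x):=2D(x)^d$ inside $R$. By Fubini's theorem,
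\[
\int_R|S_y|\,dy\ \ge\ \int_R\min\{v,2\}\ -\ 2ME-o(n).
\]
For $0<t<2$, the set $\{v\le t\}$ is covered by $n$ balls of volume $t$, and it is contained in $W+K$. By Lemma~\ref{lem:cover},
\[
\int_R\min\{v,2\}=\int_0^2|\{x\in R: v(x)>t\}|\,dt\ \ge\ n\int_0^2\max\{2-t,2\gamma\}\,dt=2n(1+\gamma^2).
\]
So for large $n$, the average of $|S_y|$ over $y\in R$ is at least $1+\frac34\gamma^2$. Consequently, the set $G$ of all $y$ with $|S_y|\ge1+\frac12\gamma^2$ has volume at least $\gamma^2n/(2M)$.

Remove from $G$ the null set of points $y$ for which some $y-w$ is not regular. Let $Y$ be a maximal subset of the rest whose points have pairwise distances greater than $16$. Then $|Y|\ge|G|/|16K|$. If $V(w)$ meets $S_y$, then $\|w-y\|<8$, so no cell meets two of the regions $S_y$ with $y\in Y$. Lemma~\ref{lem:add}(ii) now gives $5E\ge\frac12\gamma^2|Y|=\Omega(n)$.
\end{proof}

For $d\ge2$, the ball of the $\ell_q$ norm is a polytope only if $q\in\{1,\infty\}$. For $q=1$ and $d\ge3$, its facets are simplices, which are not centrally symmetric. So among the $\ell_q$ norms with $d\ge2$, the one-round game is asymptotically fair exactly for the maximum norm and for the Manhattan norm in the plane.

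\subsection{The Price of the Boundary}

We return to the Manhattan rectangle, scaled to $R=[0,A]\times[0,H]$ with $AH=2n$ and $A=\rho H$. A \emph{window} of size $L$ is a square $Q=[c,c+L]\times[0,L]\subseteq R$. We show that White has a weakness in every sufficiently large window.

\begin{lemma}\label{lem:defect}
There are absolute constants $\eta>0$ and $L>12$ such that every window $Q$ of size $L$ has one of the following defects.
\begin{description}
\item[(D1)] Some $x\in Q$ has $D(x)>6$.
\item[(D2)] Some $w\in W\cap Q$ has a left, right, top or bottom half cell whose area differs from $1$ by more than $\eta$.
\item[(D3)] Some $y\in Q$ satisfies $|\{x\in Q:\|x-y\|<D(x)\}|>1+\eta$.
\end{description}
\end{lemma}

\begin{proof}
Suppose that for every integer $j\ge1$ there are a board, a white set with distance function $D_j$, and a window $Q_j$ of size $1000j$ that has no defect for $\eta=1/j$. We pass to a limit around a white point that is almost lowest.

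For $1\le i\le6j+2$, consider the white points of $Q_j$ within horizontal distance $20i$ of its vertical centre line, and let $\tau_i$ be their least height. As (D1) fails, we have $6\ge\tau_1\ge\tau_2\ge\dots\ge0$. So $\tau_{i+1}\ge\tau_i-1/j$ for some $i\le6j+1$. Move a white point that attains this $\tau_i$ to the origin, and use coordinates $(X,Y)$. The origin has distance at least $300j$ from the vertical sides and the top of $Q_j$. Moreover,
\begin{equation}\label{eq:lowest}
\text{every white point with $|X|\le20$ has $Y\ge-1/j$.}
\end{equation}

The functions $D_j$ are $1$-Lipschitz and vanish at the origin. Along a subsequence, they converge locally uniformly to a $1$-Lipschitz function $D_\infty$, and the windows converge to a half plane $\Pi=\{Y\ge-t\}$ with $0\le t\le6$. On $\Pi$ we have $D_\infty(x)\le\min\{\|x\|,6\}$. As (D3) fails, Fatou's lemma gives
\begin{equation}\label{eq:gain}
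|\{x\in\Pi:\|x-y\|<D_\infty(x)\}|\le1\qquad\text{for every $y$ in the interior of $\Pi$.}
\end{equation}
Let $C:=\{x\in\Pi:D_\infty(x)=\|x\|\}$. This is a closed subset of $6K$. By the Lipschitz property, $C$ contains, with each point $x$, the axis-parallel rectangle spanned by $0$ and $x$.

\begin{claim}\label{clm:shape}
The left, right, top and bottom halves of $C$ have area $1$. The bottom half is a rectangle $[-l,r]\times[-t,0]$ with $l,r,t>0$.
\end{claim}

The set $\{D_j(x)=\|x\|\}$ is star-shaped about the origin. As (D1) fails, its part in the board lies in $6K$, and so does the cell of the origin. A point that belongs to infinitely many of these cells lies in $C$. As (D2) fails, the reverse Fatou lemma shows that each half of $C$ has area at least $1$. In particular $t>0$. Applying~\eqref{eq:gain} to $y=(\pm\eps,0)$ and $y=(0,\pm\eps)$ with $\eps\to0$ shows that each half has area at most $1$.

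Let $[-l,r]\times\{0\}$ be the intersection of $C$ with the horizontal axis. Then $C$ lies in the strip $-l\le X\le r$, so $l,r>0$. Let $X\in[-l,r]$ and $0\le s<t$. For large $j$, a nearest white point $(X',Y')$ of $(X,-s)$ has $|X'|\le12$. By~\eqref{eq:lowest}, we have $|s+Y'|\ge s+|Y'|-2/j$. Hence $D_j(X,-s)\ge D_j(X,0)+s-2/j$. In the limit, $D_\infty(X,-s)\ge|X|+s$, so $(X,-s)\in C$. This proves the claim.

After a reflection, we may assume $l\ge r$. Let $C_1$ be the part of $C$ in the first quadrant. The right half and the bottom half of $C$ have equal area, so
\begin{equation}\label{eq:quarter}
|C_1|=lt\ge rt .
\end{equation}

For small $\delta>0$, consider $y:=(\delta+\delta^2,\delta)$. The inequality $\|x-y\|<D_\infty(x)$ holds for the following points $x=(X,Y)$.
\begin{itemize}
\item Points of $C$ with $X>\delta+\delta^2$, and points of $C$ with $X>\delta^2$ and $Y\ge\delta$. These cover the right half of $C$, except for an area of at most $t\delta+O(\delta^2)$.
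\item Points of the set $N_\delta:=\{x\notin C:\ X\ge\delta+\delta^2,\ Y\ge\delta,\ \operatorname{dist}(x,C)\le\delta\}$. Indeed, here $D_\infty(x)\ge\|x\|-2\delta$, while $\|x-y\|=\|x\|-2\delta-\delta^2$.
\end{itemize}
By~\eqref{eq:gain} and Claim~\ref{clm:shape}, we obtain
\begin{equation}\label{eq:N}
|N_\delta|\le t\delta+O(\delta^2).
\end{equation}

The heights $Y>0$ at which $C_1$ has a horizontal slice of positive length form an interval with endpoints $0$ and $a$, say. At each such height, for all small $\delta$, the set $N_\delta$ contains a segment of length $\delta$ directly to the right of the slice. Fatou's lemma and~\eqref{eq:N} give $a\le t$. Thus $C_1$ lies in $[0,r]\times[0,t]$ up to a null set. By~\eqref{eq:quarter}, it equals this rectangle up to a null set, and it contains the rectangle because $C$ is closed.

But then $N_\delta$ contains almost all of the two strips $[\delta+\delta^2,r]\times(t,t+\delta]$ and $(r,r+\delta]\times[\delta,t]$. Their total area is $(r+t)\delta-O(\delta^2)$. Since $r>0$, this contradicts~\eqref{eq:N}.
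\end{proof}

Adding up these defects gives the order of Black's margin.

\begin{theorem}\label{thm:margin}
There are absolute constants $c,c'>0$ such that on the Manhattan rectangle, for all $n\ge c'\rho$,
\[
\tfrac12+c\sqrt{\rho/n}\ \le\ \bone(R,n)\ \le\ \tfrac12+\sqrt{8\rho/n}.
\]
\end{theorem}

\begin{proof}
The upper bound is Theorem~\ref{thm:tiling}. For the lower bound, take $\eta$ and $L$ from Lemma~\ref{lem:defect}, and put $c':=L^2/2$. Then $A\ge H=\sqrt{2n/\rho}\ge L$. So $R$ contains at least $A/(3L)$ windows $[2iL,(2i+1)L]\times[0,L]$, and they are more than $12$ apart. We count them by their defects.

In a window with (D1), put $y:=x$ and $S_y:=(x+3K)\cap R$. This region contains a quarter of the ball $x+3K$, so its area is at least $9/2$. By Lemma~\ref{lem:add}(iii), there are at most $E$ such windows.

By Lemma~\ref{lem:add}(i), applied to the horizontal and to the vertical direction, at most $8E/\eta$ windows have (D2).

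Finally, consider the windows $Q$ with (D3) but without (D1). The area in (D3) is lower semicontinuous in $y$, so we may assume that all vectors $y-w$ are regular. Let $S_y\subseteq Q$ be the region in (D3). If $V(w)$ meets $S_y$, then $w$ is within distance $6$ of $Q$. So no cell meets two of these regions. By Lemma~\ref{lem:add}(ii), there are at most $5E/\eta$ such windows.

Altogether, $A/(3L)\le(1+13/\eta)E$. Black's optimal share against $W$ exceeds $1/2$ by $E/(AH)$, which is $\Omega(1/H)=\Omega(\sqrt{\rho/n})$.
\end{proof}

\section{Open Problems}

For $\rho<n$, Theorem~\ref{thm:multi} confines the value of the multi-round Manhattan game to an interval of length $O(\sqrt{\rho/n})$, but it does not name the winner. By Theorem~\ref{thm:steal}, White can win only where the value is exactly $1/2$. Does Black win on every rectangle for every $n\ge2$? The proof of Theorem~\ref{thm:margin} does not answer this, because in alternating play White can react to Black's points near the boundary. A natural test case is the square with the maximum norm and $n=k^2$, where the value is exactly $1/2$.

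For norms whose ball does not tile, and in particular for the Euclidean plane, we know only that $\bmul\ge1/2$. Does Black's constant margin from Theorem~\ref{thm:dichotomy} survive alternating play, or does the multi-round value tend to $1/2$ for every norm?

Finally, the constant $c$ in Theorem~\ref{thm:margin} comes from a compactness argument. It would be interesting to find the best way of joining a diamond lattice to a straight boundary, and with it the leading constant of Black's margin.

\end{document}
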